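\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\SH}{\mathcal{SH}_m}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\capm}{\mathrm{c}_m}

\begin{document}

\title[The Dini subsolution theorem]{A short proof of the Dini subsolution theorem for complex Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om\Subset\C^n$ be strictly $m$-pseudoconvex, and let $\mu$ be a measure dominated by the $m$-Hessian measure of a continuous $m$-subharmonic function $\varphi$ vanishing on $\partial\Om$. Charabati and Zeriahi showed that the Dirichlet problem for $(dd^cu)^m\wedge\beta^{n-m}=\mu$ has a continuous solution if the $m$-th root of the modulus of continuity of $\varphi$ satisfies a Dini type condition. For $\mu$ of finite mass they also estimated the modulus of continuity of the solution.

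We give a short proof of both statements. It consists of one inequality between Hessian masses of sublevel sets, obtained from the comparison principle, and one induction.

The proof also gives a stronger theorem: the $m$-th root can be deleted from the Dini condition. This includes the Monge-Amp\`ere case $m=n$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The complex Hessian equations of order $1\le m\le n$ form a scale that runs from the Poisson equation to the complex Monge-Amp\`ere equation. Their bounded weak solutions can be produced from subsolutions. This note is about the continuity of those solutions.

\subsection{Statement of the problem}

Put $dd^c=i\partial\bar\partial$ and $\beta=dd^c|z|^2$. For a bounded $m$-subharmonic function $u$ write
$$H(u):=(dd^cu)^m\wedge\beta^{n-m}.$$
Let $\Om\Subset\C^n$ be a strictly $m$-pseudoconvex domain: it has a smooth defining function which is strictly $m$-subharmonic near $\bar\Om$ and has no critical point on $\partial\Om$.

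\smallskip
{\it The Dirichlet problem.} Given a positive Borel measure $\mu$ on $\Om$ and $g\in\mathcal C^0(\partial\Om)$, find $U\in\SH(\Om)\cap\mathcal C^0(\bar\Om)$ with
\begin{equation}\label{eq:DP}
H(U)=\mu\ \text{ on }\Om,\qquad U=g\ \text{ on }\partial\Om .
\end{equation}

{\it The continuous subsolution problem.} Suppose that
\begin{equation}\label{eq:sub}
\mu\le H(\varphi),\qquad \varphi\in\SH(\Om)\cap\mathcal C^0(\bar\Om),\qquad \varphi|_{\partial\Om}=0 .
\end{equation}
Can \eqref{eq:DP} be solved, and how continuous is $U$?

\smallskip
A bounded solution exists, by Ko\l odziej \cite{Ko95} for $m=n$ and by Nguyen \cite{Ng12} in general. The case of H\"older continuous $\varphi$ is treated in \cite{Ng20,KN20b,BZ20,KN24}. Let $\kappa_f$ denote the modulus of continuity of a function $f$, and put $\kappa:=\kappa_\varphi$. The best condition on $\kappa$ that we have found in the literature is
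\begin{equation}\label{eq:oldDini}
\int_{0^+}\frac{\kappa(t)^{1/m}}{t}\,dt<\infty\quad(m<n),\qquad
\int_{0^+}\frac{\kappa(t)^{1/n}}{t|\log t|}\,dt<\infty\quad(m=n).
\end{equation}
Ko\l odziej and Nguyen \cite{KN20a} solved \eqref{eq:DP} under this condition for $m=n$. Charabati and Zeriahi \cite[Theorems 3 and 4]{CZ20} did so for all $m$, and estimated the modulus of continuity of $U$ when $\mu(\Om)<\infty$. This is the theorem we reprove. The problem with no condition on $\kappa$ is listed as open in \cite{HDLH26}, where measures with symmetries are studied. We do not settle it.

\subsection{Main results}

We assume throughout that $\varphi\not\equiv0$, since otherwise $\mu=0$ and Theorem \ref{thm:hom} below applies.

\begin{maintheorem}\label{thm:1}
Let $\Om\Subset\C^n$ be strictly $m$-pseudoconvex and let $\mu,\varphi$ satisfy \eqref{eq:sub}. Assume that
\begin{equation}\label{eq:Dini}
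\int_{0^+}\frac{\kappa(t)}{t}\,dt<\infty\quad(m<n),\qquad
\int_{0^+}\frac{\kappa(t)}{t|\log t|}\,dt<\infty\quad(m=n).
\end{equation}
Then for every $g\in\mathcal C^0(\partial\Om)$ the problem \eqref{eq:DP} has a unique solution $U$.
\end{maintheorem}

The mass of $\mu$ may be infinite. Since $\kappa$ is bounded, \eqref{eq:oldDini} implies \eqref{eq:Dini}. For the moduli $|\log t|^{-p}$ (when $m<n$) and $(\log|\log t|)^{-p}$ (when $m=n$), condition \eqref{eq:oldDini} requires $p>m$, while \eqref{eq:Dini} requires only $p>1$.

We turn to the quantitative statement. Let $\Om_\delta:=\{z\in\Om:\operatorname{dist}(z,\partial\Om)>\delta\}$, and let $\delta_0$ be the supremum of the $\delta$ for which this set is nonempty. Let $\widehat u_\delta(z)$ be the mean of $u$ over the ball $B(z,\delta)$, and put
$$\widehat\kappa_u(\delta):=\sup_{\Om_\delta}(\widehat u_\delta-u).$$
Fix $0<r<m/(n-m)$ if $m<n$, and $0<b<2n$ if $m=n$. Define
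$$\ell(c):=c^r\quad(m<n),\qquad \ell(c):=\exp(-b\,c^{-1/n})\quad(m=n),$$
and, for $y,c>0$,
\begin{equation}\label{eq:omega}
\omega(y):=\inf_{\eta>0}\Big\{\kappa(\eta)+y\,\frac{\kappa(\eta)^m}{\eta^{2m}}\Big\},\qquad
S(c):=\sum_{j\ge0}\omega\big(\ell(2^{-j}c)\big).
\end{equation}
The estimate of \cite{CZ20} is expressed by three other functions. The number $\theta(y)$ is the least solution $\eta$ of $\eta^{2m}\kappa(\eta)^{1-m}=y$,
$$J(c):=\int_0^c\big[\kappa\circ\theta\circ\ell(3^mt)\big]^{1/m}\,\frac{dt}{t},$$
and $h$ is the inverse of $\tau\mapsto\tau^{2m}J^{-1}(\tau)$.

\begin{maintheorem}\label{thm:2}
In Theorem \ref{thm:1} assume also that $\mu(\Om)<\infty$. There are constants $C=C(m,n,\Om,\varphi,\ell,\mu(\Om))$ and $D=D(\Om,\varphi,g)\ge1$ such that the following hold for $0<\delta<\delta_0$.

$(i)$ For every $\tau>0$ with $S\big(\omega(D\delta)\tau^{-2m}\big)\le\tau^m$,
$$\widehat\kappa_U(\delta)\le C\big(\tau+\kappa(\delta)+\kappa_g(\sqrt\delta)\big).$$

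$(ii)$ If \eqref{eq:oldDini} holds, then
$$\widehat\kappa_U(\delta)\le 3C\big(h[\kappa\circ\theta(D\delta)]+\kappa(\delta)+\kappa_g(\sqrt\delta)\big).$$
\end{maintheorem}

Part $(ii)$ is the estimate of \cite{CZ20}, with the constant called $C_m$ there equal to $1$. So Theorems \ref{thm:1} and \ref{thm:2} contain \cite[Theorems 3 and 4]{CZ20} in full.

The proof in \cite{CZ20} has three main parts. The first bounds $H(\varphi)$ by the capacity, using an obstacle problem and a boundary estimate. The second is an existence and stability theory for measures dominated by capacity. The third estimates $L^m(\mu)$ norms by repeated integration by parts. We use none of these results. Instead we compare the bounded solution $u$ with a competitor $v$ directly on the sets
$$E(s)=\{u<v+\tau\varphi-s\}.$$
These sets stay away from $\partial\Om$, so an ordinary convolution of $\varphi$ can be used on them. Two applications of the comparison principle then show that their mass decays (Lemma \ref{lem:key}). This one inequality both starts the induction and drives it. The term $\tau\varphi$ is inserted once and controls the mixed terms at every scale. As a result a step at scale $\eta$ costs a multiple of $\kappa(\eta)$, rather than of $\kappa(\eta)^{1/m}$.

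Several ideas are borrowed. Comparing $\varphi$ with its convolution and expanding the Hessian measure of a sum is due to Ko\l odziej and Nguyen \cite[Lemma 2.1]{KN20a}, \cite{KN20b}. They apply it with a relative extremal function, as do \cite{BZ20,CZ20}, and this is the closest precedent for Lemma \ref{lem:key}. Iteration over sublevel sets is Ko\l odziej's method \cite{Ko96}. Deducing a modulus of continuity from a stability estimate follows \cite{EGZ09,GKZ08}, and an $L^1$ bound like \eqref{eq:L1} appears in \cite{BKPZ16}. What we add is the use of $u$ itself in place of the extremal function, together with the fixed term $\tau\varphi$.

\subsection{Organization of the paper}

Section 1 states the quoted results, all of which are also used in \cite{CZ20}, and lists elementary properties of $\omega$ and $S$. Section 2 proves the mass inequality, and Section 3 iterates it. Section 4 proves Theorems \ref{thm:1} and \ref{thm:2}, and recovers the capacity estimate of \cite{CZ20} as a by-product.

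\section{Preliminary results}

\subsection{Hessian operators and capacity}

For the facts in this subsection see \cite{Bl05,Ng12,Lu15}, and \cite{BT82} for $m=n$. Being $m$-subharmonic is a local property, preserved by sums, maxima and convolution with nonnegative kernels. Mixed Hessian measures of bounded $m$-subharmonic functions are positive Radon measures, and $H$ is continuous along uniformly bounded decreasing sequences. The binomial formula therefore gives $H(f_1)+H(f_2)\le H(f_1+f_2)$ and
\begin{equation}\label{eq:binom}
H(f_1+\lambda f_2)\le H(f_1)+\lambda H(f_1+f_2),\qquad 0\le\lambda\le1 .
\end{equation}

\begin{proposition}[Comparison principle]
Let $f_1,f_2$ be bounded and $m$-subharmonic on a bounded open set $G$, with $\liminf_{z\to\partial G}(f_1-f_2)\ge0$. Then
$$\int_{\{f_1<f_2\}}H(f_2)\le\int_{\{f_1<f_2\}}H(f_1).$$
If moreover $H(f_1)\le H(f_2)$, then $f_2\le f_1$.
\end{proposition}

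For a Borel set $E\subset\Om$, let $|E|$ be its volume and let
$$\capm(E):=\sup\Big\{\int_EH(\psi):\psi\in\SH(\Om),\ -1\le\psi\le0\Big\}.$$
The volume-capacity inequalities of \cite{DK14} for $m<n$ and of \cite{ACKPZ09} for $m=n$ give a constant $B=B(m,n,\Om,\ell)\ge1$ such that, for all $c>0$,
\begin{equation}\label{eq:volcap}
\capm(E)\le c\quad\Longrightarrow\quad|E|\le B\,c\,\ell(c).
\end{equation}
When $m=n$ we put $r:=b/n$. Then in both cases
\begin{equation}\label{eq:ell}
\ell(pc)\le p^r\ell(c),\qquad 0<p\le1,\ 0<c\le1 .
\end{equation}
For $m=n$ this follows from $p^{-1/n}-1\ge\frac1n\log\frac1p$.

\subsection{Bounded solutions}

\begin{theorem}[{\cite[Theorem 1.1]{Ch16}}]\label{thm:hom}
For $g\in\mathcal C^0(\partial\Om)$ there is $w\in\SH(\Om)\cap\mathcal C^0(\bar\Om)$ with $H(w)=0$ and $w|_{\partial\Om}=g$. It satisfies $\kappa_w(\delta)\le C_\Om\big(\kappa_g(\sqrt\delta)+\sqrt\delta\big)$.
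\end{theorem}

\begin{theorem}[\cite{Ko95}, {\cite[Theorem 2.2]{Ng12}}]\label{thm:bdd}
Let $\nu$ be a finite positive measure on $\Om$. Suppose that $\nu\le H(f)$ for a bounded $f\in\SH(\Om)$ with boundary limits $g\in\mathcal C^0(\partial\Om)$. Then $\nu=H(u)$ for a bounded $u\in\SH(\Om)$ with boundary limits $g$.
\end{theorem}

Assume \eqref{eq:sub}, and apply Theorem \ref{thm:bdd} with $f=\varphi+w$ to the restriction of $\mu$ to $\Om_{1/j}$. By the comparison principle, the solutions decrease with $j$ and lie between $\varphi+w$ and $w$. Their limit $u\in\SH(\Om)$ satisfies
\begin{equation}\label{eq:u}
H(u)=\mu,\qquad \varphi+w\le u\le w .
\end{equation}
In particular $u$ has boundary limits $g$, and it is the only bounded solution. What has to be proved is its continuity in $\Om$.

\subsection{Remarks on the modulus of continuity}

Put $L:=\max|\varphi|$. Then $-L\le\varphi\le0$ and $\kappa\le L$. Since $\varphi$ vanishes on $\partial\Om$,
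\begin{equation}\label{eq:inside}
\{\varphi\le-s\}\ \text{ is a compact subset of }\Om_\eta\ \text{ whenever }s>\kappa(\eta).
\end{equation}

Join a minimum point of $\varphi$ to a nearest boundary point by steps of length at most $\eta$. This gives $L\le(1+\delta_0/\eta)\kappa(\eta)$, and hence $\omega(y)>0$ for $y>0$. It is clear from \eqref{eq:omega} that $\omega$ and $S$ are nondecreasing and that $\omega(y)/y$ is nonincreasing. The choices $\eta=y^{1/(2m)}$ and $\eta=\theta(y)$ give
\begin{equation}\label{eq:omegabounds}
\omega(y)\le(1+L^{m-1})\,\kappa(y^{1/(2m)}),\qquad \omega(y)\le2\,\kappa\circ\theta(y).
\end{equation}

Finally,
\begin{equation}\label{eq:Szero}
\text{condition \eqref{eq:Dini} implies }\ S(c)\to0\ \text{ as }c\to0 .
\end{equation}
Indeed, put $t=\ell(c)^{1/(2m)}$. Then $dc/c$ is a constant multiple of $dt/t$ if $m<n$, and of $dt/(t|\log t|)$ if $m=n$. So \eqref{eq:Dini} and \eqref{eq:omegabounds} give $\int_0^1\omega(\ell(c))\,dc/c<\infty$. By monotonicity the series $S(1)$ converges, and the numbers $S(2^{-k})$ are its tails.

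\section{Mass estimates for Hessian measures}

In this section $u,v\in\SH(\Om)$ are arbitrary bounded functions, $\tau>0$, and
\begin{equation}\label{eq:E}
E(s):=\{u<v+\tau\varphi-s\}.
\end{equation}
We use the comparison principle in the following form. If $f_1,f_2$ are bounded and $m$-subharmonic on an open set $G\subset\Om$, then
\begin{equation}\label{eq:CP}
E(s+t)\subset\{f_1<f_2\}\subset E(s)\Subset G
\quad\Longrightarrow\quad
\int_{E(s+t)}H(f_2)\le\int_{E(s)}H(f_1).
\end{equation}
The first consequence is classical.

\begin{lemma}\label{lem:cap}
If $E(s)\Subset\Om$ and $t>0$, then $t^m\capm(E(s+t))\le\int_{E(s)}H(u)$.
\end{lemma}

\begin{proof}
For $\psi\in\SH(\Om)$ with $-1\le\psi\le0$, apply \eqref{eq:CP} to $f_1=u$ and $f_2=v+\tau\varphi-s+t\psi$.
\end{proof}

The second is the main point of the paper.

\begin{lemma}\label{lem:key}
If $E(s)\Subset\Om_\eta$ and $t\ge\tau\kappa(\eta)$, then
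$$\int_{E(s+2t)}H(\varphi)\le\frac{2^m\kappa(\eta)}{t\,\tau^{m-1}}\int_{E(s)}H(u)+C_0\,\frac{\kappa(\eta)^m}{\eta^{2m}}\,|E(s)|,$$
where $C_0$ depends only on $m$ and $n$.
\end{lemma}

\begin{proof}
Put $\e:=\kappa(\eta)$ and $\lambda:=\e/t$, so that $\lambda\tau\le1$. Fix a smooth radial probability density $\chi$ supported in the unit ball, and let
$$\psi(z):=\int\varphi(z-\eta\zeta)\chi(\zeta)\,dV(\zeta),\qquad z\in\Om_\eta .$$
This function is smooth, bounded and $m$-subharmonic, and $\varphi\le\psi\le\varphi+\e$. The second derivatives of $\chi$ have integral zero, so those of $\psi$ are $O(\e\eta^{-2})$. Hence $H(\psi)\le C_0\e^m\eta^{-2m}dV$.

The set
$$\{\psi+\lambda u<\varphi+\lambda(v+\tau\varphi-s-t)\}$$
lies between $E(s+2t)$ and $E(s+t)$, because $-t\le(\varphi-\psi)/\lambda\le0$. By \eqref{eq:CP},
\begin{equation}\label{eq:k1}
\int_{E(s+2t)}H(\varphi)\le\int_{E(s+t)}H(\psi+\lambda u).
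\end{equation}
Since $\lambda u=(\lambda\tau)(u/\tau)$, inequality \eqref{eq:binom} gives
\begin{equation}\label{eq:k2}
H(\psi+\lambda u)\le H(\psi)+\lambda\tau^{1-m}H(u+\tau\psi).
\end{equation}
The set
$$\{2u<u+v+\tau(\psi-\e)-s\}$$
lies between $E(s+t)$ and $E(s)$, because $-t\le\tau(\psi-\e-\varphi)\le0$. By \eqref{eq:CP} again,
\begin{equation}\label{eq:k3}
\int_{E(s+t)}H(u+\tau\psi)\le2^m\int_{E(s)}H(u).
\end{equation}
The lemma follows from \eqref{eq:k1}, \eqref{eq:k2} and \eqref{eq:k3}.
\end{proof}

\section{A weak uniform stability theorem}

\begin{theorem}\label{thm:stab}
There is a constant $A=A(m,n,\Om,\varphi,\ell)\ge1$ with the following property. Let $u,v\in\SH(\Om)$ be bounded, with $H(u)\le H(\varphi)$ and $v+\varphi\le u$. Let $0<\tau\le1$, $M\ge1$ and $\sigma>0$ satisfy
$$\int_{\{\varphi<-\tau\}}H(u)\le M,\qquad\int_\Om(v-u)_+\,dV\le\sigma,\qquad
S\big(AM\omega(\sigma)\tau^{-2m}\big)\le\frac{\tau^m}{A}.$$
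Then $v-u\le(9+L)\tau$ on $\Om$.
\end{theorem}

\begin{proof}
Put $A_1:=2\max\{2^m,C_0B\}$ and $q:=2^{-m-1-m/r}$. Choose $A\ge A_1/q$ with $A\,\omega(\ell(1))>1$. Since $S(c)\ge\omega(\ell(c))$, we then have
\begin{equation}\label{eq:small}
S(c)\le1/A\quad\Longrightarrow\quad c<1 .
\end{equation}
In particular $c_0:=AM\omega(\sigma)\tau^{-2m}<1$. With $E(s)$ as in \eqref{eq:E}, consider the nonincreasing function
$$a(s):=\tau^{-m}\int_{E(s)}H(u).$$
From $\varphi\le0$ and $v+\varphi\le u$ we get
\begin{equation}\label{eq:incl}
E(s)\subset\{v-u>s\}\subset\{\varphi<-s\}.
\end{equation}

\smallskip
{\it Step 1: the decay inequality.} For $s,c,y>0$ and $0<t\le\tau$, we claim that
\begin{equation}\label{eq:step}
a(s)\le c\ \text{ and }\ |E(s)|\le Bcy
\quad\Longrightarrow\quad
a(s+3t)\le\frac{A_1\,\omega(y)}{t\,\tau^{m-1}}\,c .
\end{equation}
We may assume that $A_1\omega(y)<t\tau^{m-1}$, since otherwise the claim is trivial. Choose $\eta$ with
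$$\kappa(\eta)+y\,\kappa(\eta)^m\eta^{-2m}\le2\omega(y).$$
Then $\kappa(\eta)<t$, so $E(s+t)\Subset\Om_\eta$ by \eqref{eq:incl} and \eqref{eq:inside}. Apply Lemma \ref{lem:key} at the level $s+t$. Using $H(u)\le H(\varphi)$ and $t\le\tau$, we obtain
$$a(s+3t)\le\frac{c}{t\,\tau^{m-1}}\Big(2^m\kappa(\eta)+C_0B\,y\,\frac{\kappa(\eta)^m}{\eta^{2m}}\Big),$$
which proves \eqref{eq:step}.

\smallskip
{\it Step 2: the initial level.} By \eqref{eq:incl} we have $a(\tau)\le M\tau^{-m}$ and $|E(\tau)|\le\sigma/\tau\le M\tau^{-m}\sigma$. So \eqref{eq:step}, with $s=t=\tau$ and $y=\sigma$, gives $a(4\tau)\le c_0$.

\smallskip
{\it Step 3: the induction.} For $j\ge0$ put
$$c_j:=q^jc_0,\qquad y_j:=\ell(2^{-j}c_0),\qquad t_j:=\frac{A_1\,\omega(y_j)}{q\,\tau^{m-1}},$$
and let $s_0:=4\tau$ and $s_{j+1}:=s_j+2^{-j}\tau+3t_j$. The hypothesis on $S$ gives $\sum_jt_j\le\tau$. Hence $s_j\le9\tau$ for all $j$.

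We show that $a(s_j)\le c_j$ for all $j$. The case $j=0$ is Step 2. If the bound holds for $j$, then Lemma \ref{lem:cap} gives
$$\capm\big(E(s_j+2^{-j}\tau)\big)\le2^{jm}c_j=2^{-jm/r}\cdot2^{-j}c_0 .$$
By \eqref{eq:volcap} and \eqref{eq:ell},
\begin{equation}\label{eq:vol}
|E(s_j+2^{-j}\tau)|\le B\cdot2^{jm}c_j\cdot2^{-jm}y_j=Bc_jy_j .
\end{equation}
Now \eqref{eq:step}, with $s=s_j+2^{-j}\tau$ and $t=t_j$, gives $a(s_{j+1})\le qc_j=c_{j+1}$.

Letting $j\to\infty$ in \eqref{eq:vol}, we find $|E(9\tau)|=0$. Thus $v+\tau\varphi-9\tau\le u$ almost everywhere. Both sides are subharmonic, so the inequality holds everywhere.
\end{proof}

\section{Modulus of continuity of the solution}

\subsection{Proofs of Theorem \ref{thm:1} and Theorem \ref{thm:2}}

Let $u$ be the bounded solution \eqref{eq:u}, and let $0<\delta<\delta_0$. The function $\widehat u_\delta\ge u$ is continuous and $m$-subharmonic on $\Om_\delta$. Put $k(\delta):=\kappa_w(\delta)+2\kappa(\delta)$. By \eqref{eq:u},
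$$\widehat u_\delta-k(\delta)\le w-2\kappa(\delta)\le u-\varphi-2\kappa(\delta)\qquad\text{on }\Om_\delta .$$
Define
$$v:=\max\{u,\ \widehat u_\delta-k(\delta)\}\ \text{ on }\Om_\delta,\qquad v:=u\ \text{ on }\Om\setminus\Om_\delta .$$
Then $v+\varphi\le u$. Also $v=u$ outside $\{\varphi\le-2\kappa(\delta)\}$, which is compact in $\Om_\delta$ by \eqref{eq:inside}. So $v$ is bounded and $m$-subharmonic on $\Om$.

By Fubini's theorem, $\int_{\Om_\delta}\widehat u_\delta\,dV=\int_\Om u\,p\,dV$, where
$$p(\zeta):=\frac{|\Om_\delta\cap B(\zeta,\delta)|}{|B(\zeta,\delta)|}$$
lies in $[0,1]$ and equals $1$ on $\Om_{2\delta}$. Since $\partial\Om$ is smooth,
\begin{equation}\label{eq:L1}
\int_\Om(v-u)\,dV\le\int_{\Om_\delta}(\widehat u_\delta-u)\,dV\le\|u\|_\infty\,|\Om\setminus\Om_{2\delta}|\le D\delta,
\end{equation}
where $D\ge1$ depends only on $\Om$ and $L+\|g\|_\infty$.

Let $0<\tau\le1$ and $M\ge1+\mu(\{\varphi<-\tau\})$. Theorem \ref{thm:stab} now gives
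\begin{equation}\label{eq:main}
S\big(AM\omega(D\delta)\tau^{-2m}\big)\le\frac{\tau^m}{A}
\quad\Longrightarrow\quad
\widehat\kappa_u(\delta)\le(9+L)\tau+k(\delta).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Fix $\tau\in(0,1]$. We may take $M$ finite, because $\{\varphi<-\tau\}\Subset\Om$. By \eqref{eq:omegabounds} and \eqref{eq:Szero}, the hypothesis of \eqref{eq:main} holds for all small $\delta$. Hence $\limsup_{\delta\to0}\widehat\kappa_u(\delta)\le(9+L)\tau$. As $\tau$ is arbitrary, the continuous functions $\widehat u_\delta$ converge to $u$ locally uniformly. So $u$ is continuous in $\Om$, and by \eqref{eq:u} it extends continuously to $\bar\Om$ with boundary values $g$. Uniqueness follows from the comparison principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
$(i)$ Take $M:=1+\mu(\Om)$ and $K:=(AM)^{1/m}$, and let $\tau$ be as in the statement. If $K\tau\le1$, the hypothesis of \eqref{eq:main} holds with $K\tau$ in place of $\tau$. If $K\tau>1$, we use $v-u\le L$ instead. In both cases
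$$\widehat\kappa_u(\delta)\le(9+L)K\tau+2\kappa(\delta)+\kappa_w(\delta).$$
By Theorem \ref{thm:hom}, it remains to bound $\sqrt\delta$ by a constant times $\tau$. This is clear if $K\tau>1$. Otherwise $\tau^m\le1/A$, and \eqref{eq:small} gives
$$\tau^{2m}>\omega(D\delta)\ge\omega(\delta)\ge\omega(\delta_0)\,\delta/\delta_0 .$$
This suffices, since $(\delta/\delta_0)^{1/(2m)}\ge(\delta/\delta_0)^{1/2}$.

\smallskip
$(ii)$ By monotonicity and \eqref{eq:omegabounds},
$$S(c)^{1/m}\le\sum_{j\ge0}\omega\big(\ell(2^{-j}c)\big)^{1/m}
\le\frac1{\log2}\int_0^c\omega\big(\ell(2t)\big)^{1/m}\,\frac{dt}t\le3J(c).$$
Put $x:=\kappa\circ\theta(D\delta)$ and $\tau:=3h(x)$. The definition of $h$ says that $J\big(x\,h(x)^{-2m}\big)=h(x)$. Since $\omega(D\delta)\le2x$, we get
$$S\big(\omega(D\delta)\tau^{-2m}\big)\le S\big(x\,h(x)^{-2m}\big)\le\big(3h(x)\big)^m=\tau^m .$$
So $(i)$ applies with this $\tau$.
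\end{proof}

\subsection{Some consequences}

The proofs above bypass the two auxiliary theorems of \cite{CZ20}. We do not reprove the first, which concerns general measures dominated by capacity. The second, \cite[Theorem 2]{CZ20}, follows from Lemma \ref{lem:key}. Here $\Om$ need only be a bounded $m$-hyperconvex domain: Section 2 uses no regularity of $\partial\Om$, and \eqref{eq:volcap} passes from a ball to its subdomains.

\begin{corollary}
Let $\varphi\in\SH(\Om)\cap\mathcal C^0(\bar\Om)$ vanish on $\partial\Om$. There is a constant $C$ such that, for every compact $F\subset\Om$ with $c:=\capm(F)>0$,
$$\int_FH(\varphi)\le C\,c\;\omega\big(\ell(3^mc)\big)\le2C\,c\;\kappa\circ\theta\circ\ell(3^mc).$$
\end{corollary}

\begin{proof}
Put $y:=\ell(3^mc)$, and choose $\eta$ such that $\e:=\kappa(\eta)$ satisfies $\e+y\e^m\eta^{-2m}\le2\omega(y)$. On the open set $\{\varphi>-4\e\}$ we have $\varphi=\max\{\varphi,-4\e\}$. So the part of $F$ in this set has $H(\varphi)$-mass at most $(4\e)^mc\le4^mL^{m-1}\e c$.

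Let $u$ be the regularized relative extremal function of $F':=F\cap\{\varphi\le-4\e\}$. Then $u\ge\varphi/(4\e)$. Moreover $u=-1$ on $F'$ outside a set of capacity zero, and $\int_\Om H(u)=\capm(F')\le c$; see \cite{Lu15}. Take $v=0$ and $\tau=1/(6L)$ in \eqref{eq:E}. Then $\{u=-1\}\subset E(2/3)$ and $E(1/3)\subset\{\varphi<-4\e/3\}\Subset\Om_\eta$. Lemma \ref{lem:cap}, with $s+t=1/3$ and $s\to0^+$, gives $\capm(E(1/3))\le3^mc$. Hence $|E(1/3)|\le3^mBcy$. Lemma \ref{lem:key}, with $s=1/3$ and $t=1/6$, now bounds $\int_{F'}H(\varphi)$ by a constant times $c\,(\e+y\e^m\eta^{-2m})$.
\end{proof}

\end{document}
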